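\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\GL}{\mathsf{GL}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Counting $N_\infty$ operads for symmetric and classical groups}
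\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the doubly exponential growth rate of the number of homotopy classes of $G$-$N_\infty$ operads when $G$ is a symmetric group, an alternating group, or a simple classical group over a fixed finite field. For $\Sym_n$ this number is $2^{48^{(1+o(1))n^2/64}}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An equivariant commutative ring spectrum may carry some norm maps and lack others. The $N_\infty$ operads of Blumberg--Hill~\cite{BH} record the possibilities. For a finite group $G$, their homotopy classes correspond to \emph{transfer systems}, which are certain partial orders on the subgroup lattice $\Sub(G)$ \cite{BP,GW,Rub1,BBR,Rub2}. A central problem of the subject is to find the size of the set $\Tr(G)$ of transfer systems.

For $C_{p^n}$ the answer is a Catalan number~\cite{BBR}. There is also a formula for $C_p\times C_p$~\cite{Bao}, and there are recursions for $C_{qp^n}$ and $D_{p^n}$~\cite{BMO2}. The dihedral case rests on the work of Balchin--MacBrough--Ormsby~\cite{BMO}, who showed that for a \emph{lossless} group everything can be read off from the poset $\Sub(G)/G$ of conjugacy classes. The symmetric group $\Sym_4$ is already lossy. For symmetric and alternating groups the literature offers individual values, the larger ones found by machine \cite{Rub2,ABB,BS}:
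\[
\begin{array}{c|cccc}
G&\Sym_3&\Sym_4&\Sym_5&\Alt_6\\\hline
|\Tr(G)|&9&8691&183{,}598{,}202&37{,}799{,}146{,}070
\end{array}
\]

Here we find the rate at which such sequences grow. For these groups $\log|\Tr(G)|$ is roughly the number of possible norms, that is, of pairs of subgroups $K\leqslant H$. So let us look for such pairs in $\Sym_n$, taking $n=4k$ and ignoring lower order terms in exponents.

The natural place to start is the subgroup $(C_2)^{2k}$ generated by disjoint transpositions. It has $2^{n^2/16}$ subgroups. Pyber~\cite{Pyb} conjectured, and Roney-Dougal--Tracey~\cite{RT} proved, that to leading order $\Sym_n$ has no more than this. The group $(C_2)^{2k}$ contains $2^{n^2/12}$ pairs, and one might expect this to be the answer for $\Sym_n$ too.

It is not. The non-Abelian group $(D_4)^k$ contains $2^{11n^2/128}$ pairs, and we can do better again by using two primes. Let $V\leqslant\Alt_4$ be the Klein four-group. Choose $K$ inside $V^k\cong(C_2)^{2k}$, and independently choose $H$ between $V^k$ and $(\Alt_4)^k$, where the quotient is $(C_3)^k$. This gives
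\[
2^{k^2}\cdot 3^{k^2/4}=48^{n^2/64}
\]
pairs. Our main theorem says that this last construction cannot be improved. For classical groups, by contrast, an elementary Abelian subgroup does give the answer.

\begin{mainthm}[Theorems \ref{thm:sym} and \ref{thm:classical}]\leavevmode
\begin{enumerate}
\item If $G$ is $\Sym_n$ or $\Alt_n$, then
\[
\log\log|\Tr(G)|=\frac{\log 48}{64}\,n^2+O\big(n^{3/2}(\log n)^{5/2}\big).
\]
\item Fix a prime power $q=p^f$, and let $G$ be a simple classical group of dimension $n$ over $\FF_q$. Then
\[
\log\log|\Tr(G)|=\frac{f^2\log p}{\lambda}\,n^4+O_q(n^3\log n),
\]
where $\lambda=48$ for linear and unitary groups and $\lambda=192$ for symplectic and orthogonal groups.
\end{enumerate}
In each case the right side is also the logarithm of the number of pairs $K\leqslant H$ in $G$.
\end{mainthm}

Thus (1) is the analogue of Pyber's conjecture for pairs of subgroups. The closest earlier result is the theorem of~\cite{RT}, which places the constant between $1/12$ and $1/8$; we do not use it. Numbers of subgroups of groups of Lie type are estimated in~\cite{KTW}.

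In Section~\ref{sec:general} we reduce the count, for any finite group, to a count attached to a single map of Abelianizations $A^{\ab}\to B^{\ab}$ with $A\leqslant B\leqslant G$. In Section~\ref{sec:criteria} we bound the latter using three integers for each prime. Section~\ref{sec:families} proves the main theorem by establishing sharp inequalities between these integers. For permutation groups these are extensions of a theorem of Kov\'acs--Praeger, and for classical groups they come from a Tur\'an-type problem. Section~\ref{sec:further} describes what remains open. The classification of finite simple groups enters only through Theorem~\ref{thm:cfsg}.

\subsection*{Conventions}
\begin{itemize}
\item Groups are finite and logarithms are to base $2$. Implied constants are absolute unless we say otherwise.
\item $X'$ is the derived subgroup of $X$, and $X^{\ab}=X/X'$. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.
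\item $v_p(X)$ is the exponent of the prime $p$ in $|X|$.
\item $D_n$ is dihedral of order $2n$, and $\Alt_n$ is the alternating group.
\item $I(G)$ is the number of pairs $K\leqslant H$ of subgroups of $G$.
\end{itemize}

\section{Transfer systems on arbitrary groups}\label{sec:general}

This section passes from transfer systems to pairs of subgroups, and from pairs of subgroups to Abelian groups. Throughout it, $G$ is a non-trivial group, $\ell=\max(2,\log|G|)$ and $c=\lceil\sqrt\ell\,\rceil$.

\subsection{General results}

\begin{defn}
A \emph{transfer system} for $G$ is a conjugation-invariant partial order $\RR$ on $\Sub(G)$, contained in the inclusion order, such that $K\,\RR\,H$ and $L\leqslant H$ imply $(K\cap L)\,\RR\,L$.
\end{defn}

The lower bound below is a variant of the rainbow construction of~\cite{ABB}.

\begin{prop}\label{prop:pairs}
We have
\[
\frac{I(G)}{6\ell|G|^2}\leqslant\log|\Tr(G)|\leqslant I(G).
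\]
In particular $\log\log|\Tr(G)|=\log I(G)+O(\ell)$.
\end{prop}

\begin{proof}
A transfer system is a set of pairs, which gives the upper bound.

Define the \emph{level} of a strict pair $K<H$ to be the number of prime factors of $|K||H|$, counted with multiplicity. There are at least $I(G)/3$ strict pairs. Each relation $[K]<[H]$ in $\Sub(G)/G$ comes from at most $|G|^2$ of them, and there are at most $2\ell$ levels. So some level $\tau$ carries at least $I(G)/(6\ell|G|^2)$ relations of $\Sub(G)/G$.

Choose any set $S$ of these relations. For $K\leqslant H$, declare $K\,\RR\,H$ if $K=H$, or the level is less than $\tau$, or $[K]<[H]$ lies in $S$. Restricting a strict pair $K<H$ to a proper subgroup of $H$ gives an identity or a pair of lower level. If $L<K<H$, then $L<H$ has lower level than $K<H$. Hence $\RR$ is a transfer system, and it determines $S$.
\end{proof}

\begin{remark}
These transfer systems are all pulled back from $\Sub(G)/G$. So the conjugacy data of~\cite{BMO} account for $\log\log|\Tr(G)|$ up to $O(\ell)$, even when $G$ is lossy.
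\end{remark}

\begin{defn}
For $A\leqslant B\leqslant G$, let $I(A,B)$ be the number of pairs $K\leqslant H$ with $A'\leqslant K\leqslant A$ and $B'\leqslant H\leqslant B$.
\end{defn}

Equivalently, $I(A,B)$ counts a subgroup of $A^{\ab}$ together with a subgroup of $B^{\ab}$ containing its image.

\begin{theorem}\label{thm:reduction}
Both $\log\log|\Tr(G)|$ and $\log I(G)$ equal
\[
\max_{A\leqslant B\leqslant G}\log I(A,B)+O(\ell^{3/2}\log\ell).
\]
\end{theorem}

The proof occupies the rest of the section. The plan is that of the container method in combinatorics~\cite{KW}: naming a few elements of a subgroup will confine it, up to small index, to an Abelian section. Subgroup counts were reduced to Abelian groups in the setting of congruence subgroups in~\cite{GLP}, and to nilpotent groups in~\cite{RT}.

\subsection{Derived subgroups}

We need the following two published results.

\begin{theorem}\label{thm:cfsg}\leavevmode
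\begin{enumerate}
\item \textup{(Aschbacher--Guralnick \cite{AG})} If $V$ is a faithful irreducible $\FF_pX$-module, then $|H^1(X,V)|<|V|$.
\item \textup{(Mann--Shalev \cite[Corollary 2]{MS}; see also \cite[Theorem 1.4]{LPS})} There is a constant $c_0$ such that every finite group has at most $i^{c_0}$ core-free maximal subgroups of index $i$.
\end{enumerate}
\end{theorem}

We also need a lemma in the style of Flanders~\cite{Fla} that holds over small fields.

\begin{lemma}\label{lem:rank}
Let $W$ be a linear space of alternating forms on a finite-dimensional vector space $V$, all of rank at most $\rho$. Then the forms in $W$ all restrict to zero on some subspace of codimension at most $2\rho$.
\end{lemma}

\begin{proof}
We induct on $\rho$, and may assume that some $\omega\in W$ has rank $\rho>0$. Let $R$ be its radical. Given $\eta\in W$, let $T$ be a complement in $R$ to the radical of $\eta|_R$, and let $T^\perp\subseteq V$ be its orthogonal complement for $\eta$. The decomposition $V=T\oplus T^\perp$ is orthogonal for both $\eta$ and $\eta+\omega$, and both are non-degenerate on $T$. So both have rank at most $\rho-\dim T$ on $T^\perp$. Their difference has rank $\rho$ there, whence $\dim T\leqslant\rho/2$. Thus all restrictions to $R$ have rank at most $\rho/2$, and induction applies to $R$, which has codimension $\rho$.
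\end{proof}

Capturing a derived subgroup with few generators is an idea of Sims~\cite{Sims}. Step~3 below follows the method of~\cite{Lub}.

\begin{prop}\label{prop:derived}
There is an integer $t=O(\sqrt\ell\log\ell)$ such that every $H\leqslant G$ has subgroups $D\leqslant L\leqslant H$ for which $|H:L|\leqslant2^t$, $D'=L'$, and $D$ is generated by $t$ elements.
\end{prop}

\begin{proof}
Let $\nu(X)$ be the product of the orders of the non-central factors in a chief series of $X$. Suppose $X\leqslant Y$. Intersecting a chief series of $Y$ with $X$ shows that $\nu(X)$ is at most the product of the orders of those factors that $X$ does not centralize. In particular $\nu(X)\leqslant\nu(Y)$.

Choose $L\leqslant H$ minimizing $|L'|\,\nu(L)\,|H:L|^c$. Comparison with $H$ gives $|H:L|\leqslant2^{2c}$. Comparison with any $X\leqslant L$ gives
\begin{equation}\label{eq:stable}
|L':X'|\leqslant|L:X|^c\qquad\text{and}\qquad\nu(L)/\nu(X)\leqslant|L:X|^c.
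\end{equation}
We build $D$ by adjoining $O(c\log\ell)$ elements of $L$ to $L'$. At every stage $D$ is therefore normal in $L$.

\emph{Step 1: central factors.} Fix a prime $p$ and put $V=L/L'L^p$. Let $W$ be the space of $L$-invariant homomorphisms $\phi\colon L'\to\FF_p$, so $\dim W\leqslant\ell$. Each $\phi$ defines an alternating form $\phi([x,y])$ on $V$, and this form determines $\phi$. Applying \eqref{eq:stable} to preimages of subspaces of $V$, we see that the forms vanishing on a given subspace of codimension $j$ make up a space of dimension at most $cj$.

We claim that $O(c\log\ell)$ vectors of $V$ span a subspace on which no non-zero $\phi\in W$ vanishes. Let $W_0$ be the space of forms vanishing on the span of the vectors chosen so far, and put $k=\dim W_0$. Suppose $k\geqslant32c$, and set $j=\lfloor k/(8c)\rfloor$ and $s=128c$. Then $4\leqslant j\leqslant s/2$ and $js/4\geqslant2k$.

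Choose $x_1,\dots,x_s,y_1,\dots,y_s\in V$ independently and uniformly, and let $\omega$ be a form of rank at least $2j$. If the $x_i$ span fewer than $j$ dimensions modulo the radical of $\omega$, then at least $s-j$ of them lie in the span of their predecessors modulo the radical, and that span has codimension at least $j$. This has probability at most $2^sp^{-j(s-j)}$. Otherwise, the probability that every $y_i$ is orthogonal to all of $x_1,\dots,x_s$ is at most $p^{-js}$. So $\omega$ vanishes on the span of the new vectors with probability at most $2p^{-js/4}<p^{-k}$.

We may thus choose the new vectors so that all surviving members of $W_0$ have rank less than $2j$. By Lemma~\ref{lem:rank} the survivors vanish on a subspace of codimension at most $4j$, so they form a space of dimension at most $4cj\leqslant k/2$. After $O(\log\ell)$ rounds we have $k<32c$, and two more vectors for each remaining dimension prove the claim.

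The group $L$ surjects onto $\prod_pL/L'L^p$. Hence by adjoining $O(c\log\ell)$ elements we can ensure, for all $p$ at once, that no non-zero $\phi\in W$ vanishes on $D'$.

\emph{Step 2: non-central factors.} Let $\mathcal U$ consist of the Abelian chief factors of $L$ and the trivial modules $\FF_p$ for $p$ dividing $|L|$, taken up to isomorphism. Then $|\mathcal U|\leqslant2\ell$. We enlarge $D$ so that the members of $\mathcal U$ remain irreducible and pairwise non-isomorphic over $D$, with the same endomorphisms. Note that, given $r$ proper subgroups of $L$, a random choice yields $\lfloor\log r\rfloor+1$ elements that are not all contained in any one of them.

For $U\in\mathcal U$, let $\Lambda_U(D)\subseteq\End(U)$ be the subring generated by the image of $D$. By Clifford's theorem $\Lambda=\Lambda_U(D)$ is semisimple, and $L$ permutes its primitive central idempotents transitively. Suppose $D\leqslant D_1\leqslant L$ and some $h\in D_1$ does not act as an element of $\Lambda$. Then $e\Lambda h\not\subseteq\Lambda$ for one of these idempotents $e$. As $e\Lambda h$ is a simple $\Lambda$-bimodule, it meets $\Lambda$ trivially. Hence $\dim e\Lambda_U(D_1)\geqslant2\dim e\Lambda$. Conjugating by $L$ gives the same inequality for every $e$, so $\dim\Lambda_U(D_1)\geqslant2\dim\Lambda_U(D)$.

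The elements of $L$ acting as members of $\Lambda_U(D)$ form a subgroup, which is proper unless $\Lambda_U(D)=\Lambda_U(L)$. Since $\dim\Lambda_U(L)\leqslant\ell^2$, we achieve this equality for every $U$ after $O(\log\ell)$ rounds of $O(\log\ell)$ elements each. Each $U$ is then irreducible over $D$, and $\End_D(U)=\End_L(U)$.

Suppose now that two different members of $\mathcal U$ admit a $D$-isomorphism $\psi$. The elements of $L$ commuting with $\psi$ form a proper subgroup. It does not depend on $\psi$, because $\End_D(U)=\End_L(U)$. So $O(\log\ell)$ further elements destroy all such isomorphisms. This completes the construction of $D$.

We check that $D'=L'$. If not, there is a chief factor $L'/N$ of $L$ with $D'\leqslant N$. Since $L'\leqslant D$, it is Abelian and centralized by $D$. By Step~2 it is the trivial $L$-module $\FF_p$ for some $p$, contrary to Step~1.

\emph{Step 3: generators.} We count the maximal subgroups $X<D$ of a given index $i$. The group $D^{\ab}=D/L'$ has $O(c\log\ell)$ generators, so at most $i^{O(c\log\ell)}$ of them are normal. For the others, consider the primitive quotient of $D$ by the core of $X$.

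Suppose its socle is non-Abelian. Then the core is the intersection of the centralizers of at most two chief factors of $D$. By Theorem~\ref{thm:cfsg}(2) there are at most $\ell^2i^{c_0}$ such $X$.

Otherwise the socle is a non-central Abelian chief factor $U$ of order $i$, and $X$ is the zero set of a $1$-cocycle $D\to U$. By Step~2, $U$ is the restriction of a chief factor of $L$, and it occurs with the same multiplicity $m$ in chief series of $D$ and of $L$. Put $E=\End_L(U)$. Applying \eqref{eq:stable} to $C_L(U)$ gives
\[
|U|^m\leqslant|L:C_L(U)|^c\leqslant|U|^{c\dim_EU},
\]
so $|E|^m\leqslant i^c$. Write $C=C_D(U)$. The inflation--restriction sequence and Theorem~\ref{thm:cfsg}(1) give
\[
|Z^1(D,U)|\leqslant|U|\,|H^1(D/C,U)|\,|\Hom_D(C,U)|\leqslant i^2|E|^m\leqslant i^{c+2}.
\]
There are at most $\ell$ choices of $U$.

Altogether, for a suitable $t=O(c\log\ell)$ with $t\geqslant 2c$, there are at most $i^{t-2}$ maximal subgroups of each index $i$. So $t$ random elements fail to generate $D$ with probability at most $\sum_{i\geqslant2}i^{-2}<1$.
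\end{proof}

\subsection{Abelian subgroups}

The use of a largest conjugacy class in the next proof goes back to B.~H.~Neumann~\cite{Neu}.

\begin{prop}\label{prop:abelian}
Let $|\Gamma|\leqslant2^\ell$. There is a family of at most $|\Gamma|^{3c}$ subgroups of $\Gamma$ such that every Abelian $Z\leqslant\Gamma$ lies in a member $A$ for which $|A'|\leqslant2^c$ and $ZA'$ is Abelian.
\end{prop}

\begin{proof}
An element $g$ with $|g^Z|>2^c$ commutes with $c$ random elements of $Z$ with probability less than $2^{-c^2}\leqslant1/|\Gamma|$. So there are $c$ elements of $Z$ whose centralizer $C$ satisfies $|g^Z|\leqslant2^c$ for all $g\in C$. Choose $g\in C$ with $|g^Z|$ largest, and put $Z_1=C_Z(g)$. Choose $T\leqslant Z$ generated by $c$ elements with $Z=TZ_1$. Put
\[
C_1=C_C(T)\geqslant Z\qquad\text{and}\qquad S=C_1\cap\{g^zg^{-1}:z\in Z\}.
\]
Both $T$ and $Z_1$ centralize $S$, so $Z$ does. The identity $g^{yz}g^{-1}=(g^yg^{-1})^z\,g^zg^{-1}$ now shows that $S$ is a subgroup. Its order is at most $2^c$.

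Let $h\in C_1$. The $T$-orbit of $hg$ is $h\,g^Z$, and by the choice of $g$ this is its whole $Z$-orbit. For $z\in Z_1$ we get $h^zg\in h\,g^Z$, that is, $[h,z]\in S$. Since $T$ centralizes $h$, the same holds for all $z\in Z$.

Thus $N=[C_1,Z]$ is a normal subgroup of $C_1$ contained in $S$. Its centralizer in $C_1$ is normal and contains $Z$, so it contains $N$. Hence $ZN$ is Abelian. Let $A/N$ be the center of $C_1/N$. Then $Z\leqslant A$ and $A'\leqslant N$. Finally, $A$ is determined by the $2c$ elements defining $C_1$ and by $c$ generators of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
By Proposition~\ref{prop:pairs} it is enough to treat $I(G)$. Clearly $I(G)\geqslant I(A,B)$ for all $A\leqslant B$.

Say that $L$ is \emph{close} to $A$ if $L\leqslant A$ and $L$ is normal in $LA'$ with Abelian quotient of order at most $2^c$. In that case $L$ is the intersection of the kernels of $c$ linear characters of $LA'$. So $LA'$ determines $L$ up to $|G|^c$ choices.

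Let $X\leqslant G$. For every $t$-generated $D\leqslant X$, apply Proposition~\ref{prop:abelian} to $N_X(D')/D'$ and take preimages in $X$. This gives a family $\mathcal C(X)$ of at most $|G|^{t+3c}$ subgroups of $X$. By Proposition~\ref{prop:derived}, every subgroup of $X$ has a subgroup $L$ of index at most $2^t$ with $L'=D'$ for one of these $D$. Taking $Z=L/L'$ shows that $L$ is close to a member of $\mathcal C(X)$.

Now let $K\leqslant H\leqslant G$. Choose $L\leqslant H$ of index at most $2^t$ that is close to some $B\in\mathcal C(G)$. Then choose $J\leqslant K\cap L$ of index at most $2^t$ that is close to some $A\in\mathcal C(B)$. The pair $JA'\leqslant LB'$ is counted by $I(A,B)$, and it determines $(J,L)$ up to $|G|^{2c}$ choices. As $|H:L|\leqslant2^t$ and $|K:J|\leqslant2^{2t}$, we recover $(K,H)$ by naming $3t$ more elements. Therefore
\[
I(G)\leqslant|G|^{5t+8c}\max_{A\leqslant B}I(A,B).\qedhere
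\]
\end{proof}

\section{Counting criteria}\label{sec:criteria}

To use Theorem~\ref{thm:reduction} we must estimate $I(A,B)$. In this section we do so in terms of the orders of the source, target and cokernel of $A^{\ab}\to B^{\ab}$.

\begin{defn}
For $A\leqslant B$ and a prime $p$, put
\[
a_p=v_p(A^{\ab}),\qquad b_p=v_p(B^{\ab}),\qquad u_p=u_p(A,B)=a_p+v_p(B/AB').
\]
\end{defn}

We have $\max(a_p,b_p)\leqslant u_p\leqslant a_p+b_p$ and $u_p\leqslant v_p(B)$. Replacing $A\leqslant B$ by nested Sylow $p$-subgroups does not decrease $a_p$, $b_p$ or $u_p$. If $N$ is normal in $B$, $N_A=A\cap N$, and bars denote images in $B/N$, then
\begin{equation}\label{eq:subadd}
\begin{aligned}
v_p(A^{\ab})&\leqslant v_p(\bar A^{\ab})+v_p\big(N_A/[N_A,A]\big),\\
v_p(B/AB')&\leqslant v_p(\bar B/\bar A\bar B')+v_p\big(N/N_A[N,B]\big).
\end{aligned}
\end{equation}

\begin{defn}\label{defn:F}
Let $a,b\geqslant0$ and $\max(a,b)\leqslant u\leqslant a+b$. Put
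\[
M=\max(a,b),\qquad m=\min(a,b),\qquad w=\max(u,2m)-M,
\]
so that $0\leqslant w\leqslant m$. Define
\[
Q(a,b,x)=\frac{x^2+(2a-x)^2+(2b-x)^2}{8},\qquad
F(a,b,u)=\min\Big(\frac{M^2+w^2}{4},\ \min_{x\geqslant u}Q(a,b,x)\Big).
\]
\end{defn}

The function $F$ is homogeneous of degree two, and $F(a,b,u)\leqslant(a^2+b^2)/4$.

\begin{lemma}\label{lem:count}
For $A\leqslant B$ we have
\[
\log I(A,B)\leqslant\sum_pF(a_p,b_p,u_p)\log p+9\log|B|.
\]
\end{lemma}

\begin{proof}
The count is a product over the primes with $u_p\geqslant1$. Fix one, drop the subscripts, and let $\phi\colon X\to Y$ be the $p$-part of $A^{\ab}\to B^{\ab}$. Its image has order $p^r$, where $r=a+b-u$. We count the pairs $K\leqslant X$, $H\leqslant Y$ with $\phi(K)\leqslant H$.

A group of order $p^a$ has at most $4p^{k(a-k)}$ subgroups of order $p^k$ \cite[Lemma~4.2]{Sha}. Fix $|K\cap\ker\phi|=p^j$ and $|\phi(K)|=p^i$. Once these two subgroups are chosen, the number of choices for $K$ is at most
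\[
\big|\Hom\big(\phi(K),\ker\phi/(K\cap\ker\phi)\big)\big|\leqslant p^{i(a-r-j)}.
\]
It remains to choose $H/\phi(K)\leqslant Y/\phi(K)$. Put $k=i+j$ and $v=r-i$. The number of pairs with the given $i$ and $j$ is then at most $64(b+1)p^{\xi}$, where
\begin{equation}\label{eq:xi}
\begin{aligned}
\xi&=(i+j)(a-r-j)+i(r-i)+\tfrac14(b-i)^2\\
&=k(a-k)-jv+\tfrac14(u-a+v)^2.
\end{aligned}
\end{equation}

For any real numbers satisfying $j-v=k-(a+b-u)$, completing squares shows that the last line of \eqref{eq:xi} equals
\[
Q(a,b,u)-\Big(k-\frac{a-v}{2}\Big)^2-\frac12\Big(v-\frac{2b-u}{2}\Big)^2.
\]
Let $\epsilon\geqslant0$. Each of the substitutions $(u,v)\mapsto(u+\epsilon,v-\epsilon)$ and $(b,j)\mapsto(b+\epsilon,j-\epsilon)$ preserves the constraint. They increase the last line of \eqref{eq:xi} by $j\epsilon\geqslant 0$ and by $v\epsilon\geqslant0$, respectively. Hence
\[
\xi\leqslant Q(a,b,u+\epsilon)\qquad\text{and}\qquad\xi\leqslant Q(a,b+\epsilon,u).
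\]

Replacing $\phi$ by its Pontryagin dual exchanges $a$ and $b$, and preserves $u$ and the number of pairs. So we may assume $a\geqslant b$. Then $(M^2+w^2)/4$ equals $Q(a,b,2b)$ if $u\leqslant2b$, and equals $Q(a,u/2,u)$ if $u\geqslant2b$. Thus $\xi\leqslant F(a,b,u)$. Summing over $i$ and $j$ gives at most $64(u+1)^3p^F\leqslant2^{9u}p^F$ pairs. Finally, $\sum_pu_p\leqslant\log|B|$.
\end{proof}

\section{Transfer systems on symmetric and classical groups}\label{sec:families}

We now find the constraints on $a_p$, $b_p$ and $u_p$ in our two families, and maximize the bound of Lemma~\ref{lem:count}.

\subsection{Symmetric and alternating groups}

Kov\'acs and Praeger~\cite{KP} proved that $|P^{\ab}|\leqslant p^{n/p}$ for every $p$-group $P\leqslant\Sym_n$. We use the following standard consequence.

\begin{lemma}\label{lem:KP}
If $X\leqslant\Sym_n$, then $\sum_pp\,v_p(X^{\ab})\leqslant n$.
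\end{lemma}

\begin{proof}
Let $L\leqslant X$ be minimal with $LX'=X$. Then $L\cap X'$ lies in the Frattini subgroup of $L$, so $L$ is nilpotent. On an orbit $O$ of $L$, the orbits of the Sylow subgroup $L_p$ are isomorphic $L_p$-sets whose size is the $p$-part of $|O|$. Choose one of them in each $O$ of size divisible by $p$. This gives a faithful action of $L_p$ on $n_p$ points, where $\sum_pn_p\leqslant n$. Now apply the Kov\'acs--Praeger bound to each $L_p$.
\end{proof}

This bounds $A^{\ab}$ and $B^{\ab}$ separately. The next two lemmas tie them together. Both use Jordan's observation that a transitive group of degree at least $2$ contains an element $g$ with no fixed point. If $g$ acts monomially on $\FF_q^k$ and moves every coordinate line, then its fixed space has dimension at most $k/2$. So every $g$-invariant subspace $U$ satisfies
\begin{equation}\label{eq:jordan}
\dim U/[U,g]=\dim C_U(g)\leqslant k/2.
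\end{equation}

\begin{lemma}\label{lem:threequarters}
If $A\leqslant B\leqslant\Sym_n$, then $u_2\leqslant3n/4$.
\end{lemma}

\begin{proof}
We may assume that $B$ is a $2$-group. Let $\mu$ be the number of points moved by $A$. We prove by induction on $n$ that
\[
u_2(A,B)\leqslant n/2+\mu/4.
\]
If $B$ is intransitive, let $N$ be the kernel of its action on one orbit. Then $N$ is faithful on the remaining points, and \eqref{eq:subadd} gives $u_2(A,B)\leqslant u_2(\bar A,\bar B)+u_2(N_A,N)$, so induction applies.

Let $B$ be transitive. For $n\leqslant4$ the bound $u_2\leqslant v_2(B)$ suffices, unless $B=D_4$ and $u_2=3$. In that case $B'\leqslant A$, so $\mu=4$ and the claim holds.

Suppose $n\geqslant8$. Let $\Omega$ be a system of $n/2$ blocks of size two, and let $N\subseteq\FF_2^\Omega$ be the kernel of the action of $B$ on $\Omega$. Let $\Omega_1$ be the set of blocks moved by $A$, and $\Omega_0$ the set of blocks fixed pointwise by $A$. Then $\mu=n-2|\Omega_0|$, and the vectors in $N_A$ vanish on $\Omega_0$. By induction, $u_2(\bar A,\bar B)\leqslant|\Omega|/2+|\Omega_1|/4$.

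Choose a central involution $z\in\bar B$, which has no fixed point on $\Omega$. Along a chief series of $\bar B$ through $\langle z\rangle$, the common size of the orbits at most doubles at each step. So some normal subgroup $T$ of $\bar B$ contains $z$ and has all orbits of size $4$. By \eqref{eq:subadd} it is enough to prove
\begin{equation}\label{eq:level}
\delta:=\dim\frac{N_A}{[N_A,\bar A]}+\dim\frac{N}{N_A+[N,T]}\leqslant|\Omega|-\frac{|\Omega_1|}{4}-\frac{|\Omega_0|}{2}.
\end{equation}
We prove this for all subspaces $N_A\subseteq N\subseteq\FF_2^\Omega$ such that $N$ is $T$-invariant and $N_A$ is $\bar A$-invariant and vanishes on $\Omega_0$. If $\Omega$ splits into two $\bar AT$-invariant parts, project both subspaces to one part and intersect them with the coordinate subspace of the other. The left side of \eqref{eq:level} is subadditive under this operation and the right side is additive. So we may assume that $\bar AT$ is transitive on $\Omega$.

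\emph{Suppose $T$ has several orbits.} Some $\sigma\in\bar A$ moves all of them, so $\Omega_1=\Omega$ and $\Omega_0=\emptyset$. The image of $z-1$ is the permutation module on the $|\Omega|/2$ orbits of $z$, and $\sigma$ moves all of these. Hence $(\sigma-1)(z-1)$ has rank at least $|\Omega|/4$. On the other hand,
\[
\delta=\dim N-\dim\frac{N_A+[N,T]}{N_A}-\dim[N_A,\bar A].
\]
So the subspace $\{x\in N:(z-1)x\in N_A\}$ has dimension at least $\delta+\dim[N_A,\bar A]$, and $(\sigma-1)(z-1)$ maps it into $[N_A,\bar A]$. The kernel of $(\sigma-1)(z-1)$ therefore has dimension at least $\delta$, and $\delta\leqslant3|\Omega|/4$.

\emph{Suppose $T$ is transitive, so $|\Omega|=4$.} The right side of \eqref{eq:level} is at least $2$, so only $\delta=4$ and $\delta=3$ need attention. If $\delta=4$, then $N=\FF_2^\Omega$, the space $N_A$ contains all vectors of even weight, and $\bar A$ fixes them. Thus $\Omega_0=\Omega_1=\emptyset$, and \eqref{eq:level} holds.

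If $\delta=3$ and \eqref{eq:level} fails, then $|\Omega_0|\geqslant3$ or $|\Omega_0|=|\Omega_1|=2$. Either way $N_A$ is supported on a single $\bar A$-orbit of size at most two, so $\dim N_A/[N_A,\bar A]\leqslant1$. Also $\dim N/[N,T]\leqslant2$ by \eqref{eq:jordan}. Hence $0\neq N_A\subseteq[N,T]$ and $\dim N/[N,T]=2$. The last equation excludes $N=\FF_2^\Omega$. So $[N,T]$ is a $T$-invariant line, necessarily spanned by $(1,1,1,1)$, and $N_A$ is this line. This contradicts $\Omega_0\neq\emptyset$.
\end{proof}

\begin{lemma}\label{lem:mixed}
If $B\leqslant\Sym_n$, then
\[
v_2(B)+\frac23\sum_{q\text{ odd}}q\,b_q\leqslant n\qquad\text{and}\qquad v_3(B)+2b_2\leqslant n.
\]
\end{lemma}

\begin{proof}
Let $p\in\{2,3\}$. For a group $X$, put $\omega(X)=\frac23\sum_{q\text{ odd}}q\,v_q(X)$ if $p=2$, and $\omega(X)=2v_2(X)$ if $p=3$. We must show that $v_p(B)+\omega(B^{\ab})\leqslant n$.

Let $P$ be a Sylow $p$-subgroup of $B$. The Frattini argument applied to $PB'$ gives $B=N_B(P)B'$, so we may replace $B$ by $N_B(P)$. We now induct on $n$ among groups with a normal Sylow $p$-subgroup. The intransitive case follows from \eqref{eq:subadd}, and the case $P=1$ from Lemma~\ref{lem:KP}.

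So let $B$ be transitive with $P\neq1$, and take a minimal block of size greater than one inside an orbit of $P$. Its stabilizer induces on it a primitive group with a non-trivial normal Sylow $p$-subgroup. This primitive group is therefore $\FF_p^d\rtimes R$, with $R$ an irreducible $p'$-subgroup of $\GL_d(\FF_p)$. Let $k=n/p^d$ be the number of blocks and $N$ the kernel of the action on them. Then $v_p(N)\leqslant dk$, and $N/(N\cap P)$ embeds in $R^k$. Put $e=\max_{X\leqslant R}\omega(X^{\ab})$. Applying induction to $B/N$ when $k\geqslant2$, it suffices to prove
\begin{equation}\label{eq:mixed}
e\leqslant p^d-d\quad\text{if }k=1,\qquad\omega\big(N/[N,B]\big)\leqslant(p^d-d-1)k\quad\text{if }k\geqslant2.
\end{equation}

Repeated use of \eqref{eq:subadd} gives $\omega(N^{\ab})\leqslant ek$. So \eqref{eq:mixed} holds whenever $e\leqslant p^d-d-1$, which covers the following cases.
\begin{itemize}
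\item If $p^d=2$, then $e=0$.
\item If $p=2$ and $d\geqslant4$, then $e\leqslant\frac23(2^d-1)$, by Lemma~\ref{lem:KP} for the action on non-zero vectors.
\item If $p^d=9$, then $e\leqslant6$, since the Sylow $2$-subgroups of $\GL_2(\FF_3)$ are non-Abelian of order $16$.
\item If $p=3$ and $d\geqslant3$, then $e\leqslant2\log\prod_{i=1}^d(3^i-1)\leqslant d(d+1)\log3$.
\end{itemize}

There remain $p^d=3,4,8$. Here $R$ lies in $C_2$, $C_3$, $C_7\rtimes C_3$, respectively, and $e\leqslant2,2,\frac{14}{3}$. This settles $k=1$. In each case $R$ has a characteristic series with factors of prime order. So $N/(N\cap P)$ has a $B$-invariant series whose factors are submodules of monomial modules $\FF_q^k$, one for each prime $q$ dividing $|R|$. For $k\geqslant2$, \eqref{eq:jordan} gives $\omega(N/[N,B])\leqslant\omega(R)k/2$. This is at most $k,k,\frac{10}{3}k$, whereas \eqref{eq:mixed} allows $k,k,4k$.
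\end{proof}

\begin{theorem}\label{thm:sym}
Let $G$ be $\Sym_n$ or $\Alt_n$, and put $\kappa=(\log48)/64=0.08726\ldots$. Then both $\log\log|\Tr(G)|$ and $\log I(G)$ equal $\kappa n^2+O(n^{3/2}(\log n)^{5/2})$.
\end{theorem}

\begin{proof}
Let $k=\lfloor n/4\rfloor$, $B=(\Alt_4)^k\leqslant\Alt_n$ and $A=B'$. Then $A^{\ab}=(C_2)^{2k}$ maps trivially to $B^{\ab}=(C_3)^k$, so $I(A,B)\geqslant2^{k^2}3^{\lfloor k^2/4\rfloor}$. This gives the lower bound.

Now let $A\leqslant B\leqslant\Sym_n$ be arbitrary, and divide all of $a_p,b_p,u_p$ by $n$. By Theorem~\ref{thm:reduction} and Lemma~\ref{lem:count}, it suffices to show that
\[
E:=\sum_pF(a_p,b_p,u_p)\log p\leqslant\kappa.
\]
Write $a,b,u$ for $a_2,b_2,u_2$, and let $M,m,w$ be as in Definition~\ref{defn:F}. Put $\alpha=\sum_{q\text{ odd}}q\,a_q$ and $\beta=\sum_{q\text{ odd}}q\,b_q$. Lemmas \ref{lem:KP}, \ref{lem:threequarters} and \ref{lem:mixed}, together with $v_3(\Sym_n)\leqslant n/2$, give
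\[
\alpha\leqslant1-2a,\quad\beta\leqslant1-2b,\quad u\leqslant\tfrac34,\quad\beta\leqslant\tfrac32(1-u),\quad a_3\leqslant1-2b,\quad u_3\leqslant\tfrac12.
\]

The numbers $\gamma_q=(\log q)/(4q^2)$ decrease with $q$, and $\gamma_3=0.044026\ldots$, $\gamma_5=0.023219\ldots$. The odd primes contribute at most $E_A+E_B$ to $E$, where
\begin{equation}\label{eq:odd}
E_A:=\sum_{q\text{ odd}}\gamma_q(qa_q)^2\leqslant\gamma_5\alpha^2+(\gamma_3-\gamma_5)(3a_3)^2\leqslant\gamma_3\alpha^2,
\end{equation}
and $E_B$ is defined and bounded in the same way. Put $g(x)=x^2/4+\gamma_3(1-2x)^2$. We distinguish five cases. In the first four, $E$ is bounded by a convex function on a polygon, so it is enough to check the vertices. Decimal values are rounded up.

\emph{Case 1: $m\geqslant3/8$.} Here $(a,b)\in[\frac38,\frac12]^2$ and
\[
E\leqslant Q(a,b,\tfrac34)+\gamma_3(1-2a)^2+\gamma_3(1-2b)^2.
\]
The values at $(\frac12,\frac12)$, $(\frac12,\frac38)$ and $(\frac38,\frac38)$ are $0.0860$, $0.0809$ and $0.0759$.

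\emph{Case 2: $a\geqslant2/5$ and $b\leqslant3/8$.} We have $M+w=\max(u,2b)$, so $\beta\leqslant\frac32(1-M-w)$. Therefore
\[
E\leqslant g(M)+\tfrac14w^2+\tfrac94\gamma_3(1-M-w)^2.
\]

\emph{Case 3: $b\geqslant2/5$ and $a\leqslant3/8$.} We have $\alpha\leqslant1-2w$ and $a_3\leqslant1-2M$. So \eqref{eq:odd} gives
\[
E\leqslant g(M)+\tfrac14w^2+\gamma_5(1-2w)^2+9(\gamma_3-\gamma_5)(1-2M)^2.
\]
In Cases 2 and 3 we have $\frac25\leqslant M\leqslant\frac12$ and $0\leqslant w\leqslant\frac34-M$. At the vertices of this quadrilateral the two bounds take the following values.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$(M,w)$&$(\frac12,0)$&$(\frac12,\frac14)$&$(\frac25,0)$&$(\frac25,\frac7{20})$\\
\midrule
Case 2&$\frac1{16}+\frac9{16}\gamma_3=\kappa$&$0.0844$&$0.0775$&$0.0786$\\
Case 3&$0.0858$&$0.0840$&$0.0725$&$0.0820$\\
\bottomrule
\end{tabular}
\end{center}

\emph{Case 4: $1/100\leqslant M\leqslant2/5$.} Here $E\leqslant g(M)+g(m)$. Since $g(\frac25)<g(\frac1{100})<g(0)$, we get $E\leqslant g(\frac1{100})+g(0)\leqslant0.0864$.

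\emph{Case 5: $M\leqslant1/100$.} The prime $2$ contributes at most $0.00005$. If $a_3$ or $b_3$ is at most $0.3$, then \eqref{eq:odd} gives
\[
E\leqslant0.00005+\gamma_3+\gamma_5+0.81(\gamma_3-\gamma_5)\leqslant0.0842.
\]
Otherwise $a_3,b_3\in[0.3,\frac13]$. Then the prime $3$ contributes at most $Q(\frac13,\frac13,\frac12)\log3$, and the larger primes contribute at most $2\gamma_5/100$. So $E\leqslant0.062$.
\end{proof}

\begin{example}
For a Sylow $2$-subgroup of $\Sym_n$, the constant $\kappa$ is replaced by $11/128=0.0859\ldots$. Indeed, in the notation above, $F(a,b,u)\leqslant Q(\frac12,\frac12,\frac34)=\frac{11}{128}$ if $m\geqslant\frac38$, and $F(a,b,u)\leqslant\frac14(M^2+w^2)\leqslant\frac5{64}$ otherwise. For the lower bound take $A=(C_2\times C_2)^k$ inside $B=(D_4)^k$. Here $A^{\ab}\to B^{\ab}$ is a linear map $\FF_2^{2k}\to\FF_2^{2k}$ of rank $k$. The number of pairs with given $i$ and $j$ in \eqref{eq:xi} is then at least $2^{\xi-1}$. Taking $i=\lfloor k/2\rfloor$ and $j=\lfloor k/4\rfloor$ gives $\xi=\frac{11}{8}k^2+O(k)$.
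\end{example}

\subsection{Classical groups}

Fix $q=p^f$. In this subsection implied constants may depend on $q$. Let $G$ be one of the simple groups $\mathsf{PSL}_n(q)$, $\mathsf{PSU}_n(q)$, $\mathsf{PSp}_n(q)$ or $\mathsf{P\Omega}^{\epsilon}_n(q)$. Its natural module is $\FF^n$, where $\FF=\FF_{q^2}$ in the unitary case and $\FF=\FF_q$ otherwise. Put $e=\dim_{\FF_p}\FF$. Put $\delta=1$ in the linear case and $\delta=\frac12$ otherwise. Finally put $\rho=\delta en^2$, so that $\rho=fn^2$ for linear and unitary groups and $\rho=fn^2/2$ for the others.

\begin{lemma}\label{lem:turan}
If $A\leqslant B\leqslant G$ then, up to additive errors $O(n)$,
\[
a_p,b_p\leqslant\tfrac14\rho,\qquad u_p\leqslant\tfrac38\rho,\qquad3(a_p+b_p)+u_p\leqslant\tfrac95\rho.
\]
\end{lemma}

\begin{proof}
We may assume that $B$ lies in a Sylow $p$-subgroup of $G$. In the linear case this is the group $U$ of upper unitriangular matrices of size $N=n$.

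In the other cases, let $N\geqslant n-2$ be the dimension of a maximal sum of hyperbolic planes. The Sylow subgroup has a subgroup $U$ of index $p^{O(n)}$ acting on this sum. We regard $U$ as a group of upper unitriangular matrices of size $N$ preserving a non-degenerate form with antidiagonal Gram matrix. Intersecting $A$ and $B$ with $U$ lowers each of $a_p,b_p,u_p$ by at most $O(n)$, so we may assume $B\leqslant U$.

Choose real numbers $\theta_1<\dots<\theta_N$, and give the position $(i,j)$, $i<j$, the weight $\theta_j-\theta_i$. In the linear case make all weights distinct, and call every position \emph{ordinary}. Otherwise put $i^*=N+1-i$, and choose the $\theta_i$ generically subject to $\theta_{i^*}=-\theta_i$. The only coincidences of weights are then between $(i,j)$ and $(j^*,i^*)$. In this case call $(i,j)$ ordinary if $j\neq i^*$.

For $X\leqslant U$, let $X_{ij}$ be the subgroup of elements whose off-diagonal entries of weight less than $\theta_j-\theta_i$ vanish. Taking the $(i,j)$ entry is a homomorphism $X_{ij}\to\FF$. Let $d_{ij}(X)$ be the $\FF_p$-dimension of its image. When there is a form, its invariance shows that the $(i,j)$ entry of an element of $X_{ij}$ vanishes if and only if the $(j^*,i^*)$ entry does. Hence
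\[
v_p(X)=\delta\sum_{(i,j)\text{ ordinary}}d_{ij}(X)+O(n).
\]
Suppose that $(i,j)$, $(j,k)$ and $(i,k)$ are ordinary. If $x\in X_{ij}$ and $y\in X_{jk}$, then $[x,y]$ lies in $X_{ik}$ and has $(i,k)$ entry $x_{ij}y_{jk}$. Thus
\begin{equation}\label{eq:triangle}
d_{ik}(X')\geqslant\min\big(d_{ij}(X),d_{jk}(X)\big).
\end{equation}

For an integer $1\leqslant\tau\leqslant e$, let $\Gamma_\tau(X)$ be the set of ordinary positions with $d_{ij}(X')<\tau\leqslant d_{ij}(X)$. We view it as a graph on $\{1,\dots,N\}$. We have $d_{ij}(AB')\geqslant\max(d_{ij}(A),d_{ij}(B'))$. So, up to $O(n)$,
\[
a_p\leqslant\delta\sum_\tau|\Gamma_\tau(A)|,\qquad b_p\leqslant\delta\sum_\tau|\Gamma_\tau(B)|,\qquad u_p\leqslant\delta\sum_\tau|\Gamma_\tau(A)\cup\Gamma_\tau(B)|.
\]
Fix $\tau$ and write $\Gamma_A$ and $\Gamma_B$ for the two graphs. Both are triangle-free by \eqref{eq:triangle}, so each has at most $N^2/4$ edges.

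Consider a clique $i_1<\dots<i_k$ of $\Gamma_A\cup\Gamma_B$. All of its edges satisfy $d_{ij}(B)\geqslant\tau$. By \eqref{eq:triangle}, an edge between non-consecutive vertices is not in $\Gamma_B$, and so it is in $\Gamma_A$. Therefore $k\leqslant4$, since otherwise $i_1i_3i_5$ is a triangle of $\Gamma_A$. Tur\'an's theorem gives $|\Gamma_A\cup\Gamma_B|\leqslant3N^2/8$.

Moreover, at most one edge of the clique lies in both graphs. For $k=3$, two such edges would form a triangle of $\Gamma_A$ with $i_1i_3$. For $k=4$, the triangles $i_1i_2i_4$ and $i_1i_3i_4$ show that only $i_2i_3$ can lie in both.

Give an edge of $\Gamma_A\cup\Gamma_B$ the value $c_{ij}=7$ if it lies in both graphs, and $c_{ij}=4$ otherwise. The sum of the values is $3|\Gamma_A|+3|\Gamma_B|+|\Gamma_A\cup\Gamma_B|$. It is at most $N^2$ times the maximum of $\sum c_{ij}x_ix_j$ over probability vectors $x$. This function changes linearly when mass is moved between two non-adjacent vertices, so, as in~\cite{MoS}, the maximum is attained on a clique. It is therefore at most the maximum of $4\sum_{i<j\leqslant4}x_ix_j+3x_2x_3$. Writing $x_1+x_4=2s$, the last expression is at most
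\[
4s^2+8s(1-2s)+7(\tfrac12-s)^2=\tfrac74+s-5s^2\leqslant\tfrac95.
\]
Summing these bounds over $\tau$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:classical}
With $G$ and $\rho$ as above, both $\log\log|\Tr(G)|$ and $\log I(G)$ equal $\frac1{48}\rho^2\log p+O(n^3\log n)$.
\end{theorem}

\begin{proof}
The block matrices $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ in $U$, with diagonal blocks of sizes $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$, form an elementary Abelian group of rank $r=\rho/4+O(n)$. It has at least $p^{3\lfloor r/3\rfloor^2}$ nested pairs of subspaces of dimensions $\lfloor r/3\rfloor$ and $2\lfloor r/3\rfloor$. This gives the lower bound.

For the upper bound we use Theorem~\ref{thm:reduction} and Lemma~\ref{lem:count}, with $\log|G|=O(n^2)$. Let $s\neq p$ be prime. The order formula for $\GL_n(\FF)$ and lifting the exponent give $v_s(G)=O(n)$, uniformly in $s$. So these primes contribute at most $\sum_sv_s(G)^2\log s=O(n^3)$.

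Let $a,b,u$ be the result of dividing $a_p,b_p,u_p$ by $\rho+Cn$. For a suitable constant $C$, Lemma~\ref{lem:turan} gives
\[
a,b\leqslant\tfrac14,\qquad u\leqslant\tfrac38,\qquad3(a+b)+u\leqslant\tfrac95.
\]
It remains to prove $F=F(a,b,u)\leqslant\frac1{48}$.

If $m\leqslant\frac3{16}$, then $w\leqslant M\leqslant\frac14$ and $M+w\leqslant\frac38$, so $F\leqslant\frac14(M^2+w^2)\leqslant\frac5{256}$. If $m\geqslant\frac3{16}$ and $u\leqslant\frac13$, then $F\leqslant Q(a,b,\frac13)\leqslant Q(\frac14,\frac14,\frac13)=\frac1{48}$.

Finally let $m\geqslant\frac3{16}$ and $\frac13\leqslant u\leqslant\frac38$. The numbers $2a-u$ and $2b-u$ lie in $[0,\frac12-u]$, and their sum is at most $\frac65-\frac83u$. Hence
\[
8F\leqslant8Q(a,b,u)\leqslant u^2+(\tfrac12-u)^2+(\tfrac7{10}-\tfrac53u)^2.
\]
The right side is convex in $u$, and is less than $0.162<\frac16$ at both endpoints.
\end{proof}

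\section{Remaining cases}\label{sec:further}

Theorems \ref{thm:sym} and \ref{thm:classical} give the leading term of $\log\log|\Tr(G)|$. They do not determine $\log|\Tr(G)|$ up to a constant factor, and we make no claim that the error terms are optimal.

We have also not treated groups of Lie type of bounded rank. If the type and $p$ are fixed and $q=p^f$ grows, then the main term in Theorem~\ref{thm:reduction} has order $f^2$ and dominates the error. One would then need a sharp analogue of Lemma~\ref{lem:turan} for each root system. The groups $\mathsf{SL}_2(\FF_p)$ considered in~\cite{BMO} are different. Their subgroups have boundedly many generators, so $\log I(G)=O(\log|G|)$ and Theorem~\ref{thm:reduction} gives no asymptotic. For them, the explicit conjugacy data proposed there remain the natural tool.

\end{document}
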